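# Metric spaces are fully abstract for linear λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deductive systems for metric equations bound the distance between higher-order programs from above. They are complete for classes of abstract models, yet their best bound can be arbitrarily larger than the distance that a context can observe. This paper determines the observable distance for linear λ-calculus over the real line and other geodesic spaces.

The main result is that the plain category of metric spaces and non-expansive maps is *fully abstract*: denotational and contextual distance are equal. This holds at all types over bounded ground spaces. Over unbounded ones it holds at a class of types that includes all those built with ⊸ alone. Moreover, one parametrised test per type, of linear size, detects the distance. For piecewise-linear programs it follows that one finitary rule, together with decidable first-order axioms, makes the system of Dahlqvist and Neves complete for contextual distance. The distance can be computed exactly, and comparing it with a threshold is NP-complete, just as at first order.

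Finally, we show that full abstraction fails once variables can be duplicated, and that parallel maximum and minimum restore it for the functional core of Fuzz over the unit interval.

**Keywords:** λ-calculus, program metrics, full abstraction, quantitative equational logic.

## 1. Introduction

When programs compute with real numbers, the useful question is often how far apart two of them are. For higher-order programs there are three established answers. The *contextual distance* is the largest difference that a surrounding program can observe. The *denotational distance* is measured in a model, most simply the category $\mathsf{Met}$ of metric spaces. The *derivable distance* is the infimum of those $q$ for which an equation $v=_q w$ can be proved. The first is the quantity of interest, and the other two are tools for bounding it.

Dahlqvist and Neves [3] introduced a deductive system for such equations in linear λ-calculus, and proved it complete for the class of all $\mathsf{Met}$-enriched autonomous categories. This leaves open how good its bounds are for a given interpretation. Take an operation $h(x)=x/2$ on the reals, an inaccurate version $h^\delta(x)=x/2+\delta$, and programs that alternate these with calls to unknown functions $k_1,\dots,k_n:\mathbb R\multimap\mathbb R$:

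$$v_n=h(k_n(\cdots h(k_1\,0)\cdots)),\qquad w_n=h^\delta(k_n(\cdots h^\delta(k_1\,0)\cdots)).\tag{1.1}$$

The system proves $v_n=_{n\delta}w_n$. It proves nothing better, even if all true first-order equations are taken as axioms (Proposition 4.3). The true distance is less than $2\delta$.

At higher types it is not clear that the true distance can be found at all. The denotational distance is a supremum over all non-expansive functionals, and many of these, such as $f\mapsto\sup f$, are not programs. In PCF, undefinable elements destroy full abstraction [14], and contextual equivalence is undecidable already in the finitary fragment [9]. We show that neither problem occurs for linear metric programs.

**Contributions.** We prove three results.

1. $\mathsf{Met}$ is fully abstract for linear λ-calculus over geodesic spaces (Theorem 3.5). The theorem has no restriction on the order of types. It covers every type if the ground spaces are bounded.
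2. For piecewise-linear operations, one extensionality rule added to the system of [3] makes the contextual, denotational and derivable distances coincide (Theorem 4.1). The Archimedean rule is not needed. The distance is rational or infinite, and deciding whether it exceeds a threshold is NP-complete (Theorem 4.2).
3. With duplication, contextually equivalent programs can be at positive denotational distance (Proposition 5.1). Parallel maximum and minimum restore full abstraction for the function types of Fuzz over $[0,1]$, and make the programs dense in the model (Theorem 5.2).

The idea behind the first result is that two linear programs call a function at most once each, and that the behaviour of any non-expansive map at two points can be imitated by a program. There are two obstacles. A call may sit inside an abstraction that is passed to another unknown function, and is then evaluated at infinitely many points. Moreover, the two programs may nest their calls in opposite orders. Lemma 3.4 deals with both.

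**Outline.** Section 2 recalls the calculus and proves a normal form lemma. Section 3 establishes full abstraction. Section 4 derives the complete system and the decision procedure. Section 5 treats duplication. Section 6 discusses the affine and ultrametric variants and the cases left open.

**Related work.** Metric equations originate with Mardare, Panangaden and Plotkin [11]. Complete axiomatisations of specific first-order distances appear there and in [10]. The higher-order system of [3] was extended to graded types in [4] and to sums by Neves and Salgado [13]. In these higher-order systems completeness refers to a class of models.

The closest work is by Dal Lago, Hoshino and Pistone [5]. For a linear calculus over the reals with single-output primitives, they characterise the contextual distance by a syntactic logical relation. They also place denotational and interactive distances between it and the derivable one, and show that some of these inequalities can be strict. The existence of a gap in the deductive system is thus due to them. Our proof of equality uses a primitive with two outputs, which their calculus does not have.

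Crubillé and Dal Lago [2] characterise contextual distance operationally in an affine probabilistic calculus. Selinger and Valiron [16] prove full abstraction, for equivalence, in a linear quantum calculus. Fuzz is due to Reed and Pierce [15], and its metric semantics to Azevedo de Amorim et al. [1]. We know of no earlier theorem saying that $\mathsf{Met}$ measures contextual distance exactly.

Our reduction of higher types to first order is in the spirit of Statman [17]. Section 5 adapts the definability arguments of Henkin [8] and Plotkin [14], using McShane's extension formula [12].

## 2. Background: linear λ-calculus over metric spaces

### 2.1. The calculus and its distances

We use the calculus of [3, §2.1]. Its types and terms are

$$A::=X\mid\mathbb I\mid A\otimes A\mid A\multimap A,$$

$$v::=x\mid f(v_1,\dots,v_n)\mid *\mid v\ \mathtt{to}\ {*}.\,v\mid v\otimes v\mid\mathtt{pm}\ v\ \mathtt{to}\ x\otimes y.\,v\mid\lambda x{:}A.\,v\mid v\,v.$$

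Here $X$ ranges over ground types and $f$ over operation symbols. In a judgement $\Gamma\rhd v:A$, each variable of $\Gamma$ occurs exactly once in $v$. The equational theory consists of the β- and η-laws and the commuting conversions, which move a $\mathtt{pm}$ or a $\mathtt{to}$ out of an enclosing term. A *data type* is a type without $\multimap$. We write $|A|$ for the number of nodes in the syntax tree of $A$, and $|\Gamma|$ for the sum of these numbers over a context.

Each ground type is a non-empty metric space with finite distances. One of them is the half-line $\mathbb H=[0,\infty)$. We assume that ground types are *geodesic*: for $c,c'\in X$ there is a non-expansive map $\mathtt{geo}_{c,c'}:\mathbb H\to X$ with value $c$ at $0$ and value $c'$ at every $r\ge d(c,c')$. Convex subsets of normed spaces are examples.

Types are interpreted in $\mathsf{Met}$, where distances may be infinite. The space $[\![\mathbb I]\!]$ is a point. The space $[\![A\otimes B]\!]$ is the product with the sum metric. The space $[\![A\multimap B]\!]$ consists of all non-expansive maps, with the supremum metric. All these spaces are non-empty.

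Operation symbols denote non-expansive maps between data types. The signature is arbitrary, except that it contains the maps $\mathtt{geo}_{c,c'}$ and the following ones, for all $p\in X$ and $s\ge0$:

$$0:\mathbb I\to\mathbb H,\qquad\mathtt{del}:\mathbb H\to\mathbb I,\qquad\mathtt{add}(r,r')=r+r',$$

$$\mathtt{dist}_p(x)=d(p,x),\qquad\mathtt{cut}_s(r)=\bigl(\min(r,s),\ r-\min(r,s)\bigr).$$

The map $\mathtt{cut}_s:\mathbb H\to\mathbb H\otimes\mathbb H$ is non-expansive because its components are non-decreasing and add up to $r$.

A term $\Gamma\rhd v:A$ denotes a non-expansive map $\rho\mapsto[\![v]\!]\rho$ on valuations of $\Gamma$, where valuations carry the sum metric. We omit semantic brackets when no confusion can arise. For closed terms $v,w:A$ put

$$d(v,w)=d([\![v]\!],[\![w]\!]),\qquad d_{\rm ctx}(v,w)=\sup_{a:A\,\rhd\,t:\mathbb H}\bigl|[\![t[v/a]]\!]-[\![t[w/a]]\!]\bigr|.$$

Open terms are compared by first abstracting their variables. Since terms are non-expansive, $d_{\rm ctx}\le d$.

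**Definition 2.1.** A type is *tame* if, in each of its subtypes $C\multimap B$, the result type $B$ either is a data type or contains only bounded ground types.

All distances in such a result type $B$ are finite, and this is the only use we make of the definition. Every type built from bounded ground types is tame. Uncurrying is a definable isometry with a definable inverse, so it preserves both distances. Our results therefore also apply to types that become tame when uncurried. These include all types built from arbitrary ground types with $\multimap$ alone.

### 2.2. Straight-line programs

Call ground types and function types *prime*. *Patterns* and *values* are given by

$$p::=z\mid *\mid p\otimes p,\qquad u::=z\mid *\mid u\otimes u\mid\lambda x.\,t,$$

where $z$ is a variable of prime type and $t$ is any term. Every type has a pattern. We define $\mathtt{let}\ p=s\ \mathtt{in}\ t$ to be $t[s/z]$ if $p=z$, and $s\ \mathtt{to}\ {*}.\,t$ if $p=*$. If $p=p_1\otimes p_2$, it is

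$$\mathtt{pm}\ s\ \mathtt{to}\ x\otimes y.\ \mathtt{let}\ p_1=x\ \mathtt{in}\ \mathtt{let}\ p_2=y\ \mathtt{in}\ t.$$

The commuting conversions move a $\mathtt{let}$ out of an enclosing term, and the η-laws give $s=(\mathtt{let}\ p=s\ \mathtt{in}\ p)$.

A *straight-line program* has the form

$$\mathtt{let}\ p_1=h_1\,u_1\ \mathtt{in}\ \cdots\ \mathtt{let}\ p_n=h_n\,u_n\ \mathtt{in}\ u_0,$$

where the $u_i$ are values and bound variables are distinct. Each *head* $h_i$ is an operation symbol or a variable of function type. For an operation symbol, $u_i$ is the tuple of its arguments.

A valuation determines a *run* of the program. The instructions are executed in order, and each assigns semantic elements to the variables of its pattern. The resulting value of $u_0$ is the denotation of the program. Note that a value of data type is just a tuple of ground variables and units.

**Lemma 2.2.** *If all types in $\Gamma$ are prime, every term $\Gamma\rhd t:A$ is provably equal to a straight-line program.*

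*Proof.* Let $\mu(t)$ count the constructors in $t$ other than variables, $*$ and $\otimes$. We use lexicographic induction on $\mu(t)$ and the size of $t$, and also show that $\mu(u_0)\le\mu(t)$.

Variables, $*$ and abstractions are values. In every other case, first convert those immediate subterms of $t$ that are not the body of a $\mathtt{pm}$ or $\mathtt{to}$, and move their instructions to the front. These subterms are now values. Then one of the following applies.

- A tensor of values is a value.
- An operation or a variable applied to values becomes a new instruction, followed by its pattern. A pattern has measure $0$.
- The remaining term is $(\lambda x.s)\,u$, or $\mathtt{pm}\ u\otimes u'\ \mathtt{to}\ x\otimes y.\,s$, or $*\ \mathtt{to}\ {*}.\,s$. Contract this redex. By linearity nothing is duplicated, so the result has measure less than $\mu(t)$. Its free variables are prime, and the induction hypothesis applies. ∎

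## 3. From semantic arguments to definable ones

### 3.1. Tests and paths

We use two families of terms. A *test* measures how far its argument is from a reference behaviour. A *path* is a program that receives a budget $r\in\mathbb H$ and spends it to move away from its behaviour at $r=0$.

**Definition 3.1.** *Open tests* $\tau_A(a):\mathbb H$, with $a:A$, are the terms

$$\begin{aligned}
\tau_X(a)&=\mathtt{dist}_p(a),\\
\tau_{\mathbb I}(a)&=a\ \mathtt{to}\ {*}.\,0,\\
\tau_{A\otimes B}(a)&=\mathtt{pm}\ a\ \mathtt{to}\ a_1\otimes a_2.\ \mathtt{add}(\tau_A(a_1),\tau_B(a_2)),\\
\tau_{A\multimap B}(a)&=\tau_B(a\,z),\qquad z:A\text{ fresh}.
\end{aligned}$$

The variables $z$ introduced by the last clause are the *queries* of the open test. *Paths* $r:\mathbb H\rhd\gamma_A(r):A$ are the terms

$$\begin{aligned}
\gamma_X(r)&=\mathtt{geo}_{c,c'}(r),\\
\gamma_{\mathbb I}(r)&=\mathtt{del}(r),\\
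\gamma_{A\otimes B}(r)&=\mathtt{pm}\ \mathtt{cut}_s(r)\ \mathtt{to}\ r_1\otimes r_2.\ \gamma_A(r_1)\otimes\gamma_B(r_2),\\
\gamma_{A\multimap B}(r)&=\lambda a.\ \gamma_B(\mathtt{add}(r,\theta_A(a))).
\end{aligned}$$

Here $\theta_A$ is a *test*, that is, an open test in which each query $z:C$ has been replaced by $\gamma_C(0)$ for some path $\gamma_C$. The parameters $p,c,c',s$ are chosen independently at each occurrence.

This is a recursion on types. Apart from the choice of parameters there is just one test for $A$, and it has $O(|A|)$ constructors. The types of the queries of $\tau_A$ are disjoint subtypes of $A$, so their total size is at most $|A|$.

Open tests detect distances if the queries may take arbitrary semantic values.

**Lemma 3.2.** *Let $\alpha,\alpha'\in[\![A]\!]$, and let $q<d(\alpha,\alpha')$ be a real number. There are an open test $\tau$ and a valuation $\xi$ of its queries such that $\tau(\alpha;\xi)=0$ and $\tau(\alpha';\xi)>q$.*

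*Proof.* Use induction on $A$. For a ground type take $p=\alpha$. For $\mathbb I$ we have $q<0$. For a tensor, write $q=q_1+q_2$ with each $q_i$ less than the distance between the $i$-th components, and apply the hypothesis twice. For a function type, choose $\xi(z)$ with $d(\alpha(\xi z),\alpha'(\xi z))>q$, and apply the hypothesis to these two results. ∎

Our task is to replace $\xi$ by definable values. The easiest ones to use are those that ignore their arguments.

Call an element *flat* if it is a point of a ground type, the point of $\mathbb I$, a pair of flat elements, or a constant function with a flat value. Every type has flat elements. For each flat element $e$ there is a path with $\gamma(r)=e$ for all $r$. This follows by induction on the type, taking $c=c'$ in the ground case.

**Lemma 3.3.** *Let $t$ be a straight-line program of data type in a context $\Gamma$ of prime types. Let $K$ be the set of variables of $\Gamma$ that are heads of its instructions. For each valuation $\rho$ there are flat elements $\varphi(f)$, for $f\in K$, with the following property: $[\![t]\!]\sigma=[\![t]\!]\rho$ whenever $\sigma$ agrees with $\rho$ on ground variables and with $\varphi$ on $K$.*

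*Proof.* We define $\varphi$ on the variables of $\Gamma$ and of all the patterns $p_i$. For a ground variable, take its value in the run under $\rho$. For a function variable that is not a head, take any flat element. Treat the remaining variables from the last instruction to the first. If $z$ is the head of instruction $i$, let $\varphi(z)$ be the constant function with value $[\![p_i]\!]\varphi$. This is well defined, because $z$ heads only one instruction and the variables of $p_i$ can only head later ones.

We claim that, in the run under $\sigma$, the variables of each $p_i$ receive their $\varphi$-values. Use induction on $i$. If $h_i$ is an operation, its argument is a tuple of ground variables, which have the same values as in the run under $\rho$. Its results are ground and therefore agree too. If $h_i$ is a variable, then it lies in $K$ or was bound earlier. In either case it has value $\varphi(h_i)$, and returns $[\![p_i]\!]\varphi$ on every argument.

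Finally, $u_0$ is a tuple of ground variables, so it has the same value in both runs. ∎

### 3.2. Interpolation at two points

The next lemma is the core of the paper. It concerns two programs, run under two nearby valuations. Although full abstraction needs only one valuation, the induction does not stay within that case: a function called on different arguments may return different functions.

**Lemma 3.4.** *Let $\Gamma$ be a context of tame types, and let $\Gamma\rhd t:D$ and $\Gamma\rhd t':D$ with $D$ a data type. Let $\rho,\rho'$ be valuations and $\varepsilon>0$. Suppose that each variable $z$ has a budget $b_z\in[0,\infty)$ with*

$$d(\rho z,\rho'z)\le b_z+\varepsilon.$$

*Then there are paths $\gamma_z$ such that the valuations $\sigma(z)=\gamma_z(0)$ and $\sigma'(z)=\gamma_z(b_z)$ satisfy*

$$[\![t]\!]\sigma=[\![t]\!]\rho,\qquad d\bigl([\![t']\!]\sigma',[\![t']\!]\rho'\bigr)\le2^{|\Gamma|}\varepsilon.$$

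*Proof.* We use induction on $|\Gamma|$, with all the other data allowed to vary.

*Case 1: some variable has type $\mathbb I$.* Substitute $*$ for it and apply the hypothesis. Use $\mathtt{del}$ as its path.

*Case 2: some variable $z$ has type $A\otimes B$.* Substitute $z_1\otimes z_2$ for it and split both valuations accordingly. Write $d_i=d(\rho z_i,\rho'z_i)$, so that $d_1+d_2\le b_z+\varepsilon$. Put $s=\min(b_z,d_1)$. Then

$$d_1\le s+\varepsilon,\qquad d_2\le(b_z-s)+\varepsilon.$$

Apply the hypothesis with budgets $s$ for $z_1$ and $b_z-s$ for $z_2$. Combine the two resulting paths using $\mathtt{cut}_s$. This works because $\mathtt{cut}_s(0)=(0,0)$ and $\mathtt{cut}_s(b_z)=(s,b_z-s)$.

In the remaining cases all types in $\Gamma$ are prime. By Lemma 2.2 we may assume that $t$ and $t'$ are straight-line programs. Let $K$ and $K'$ be their sets of heads from $\Gamma$.

*Case 3: $K$ and $K'$ are disjoint.* Apply Lemma 3.3 to $(t,\rho)$ and to $(t',\rho')$, obtaining $\varphi$ and $\varphi'$. Choose the paths as follows.

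- For $f\in K$, take a constant path at $\varphi(f)$.
- For $f\in K'$, take a constant path at $\varphi'(f)$.
- For any other function variable, take any path.
- For a ground variable $x$, take $\mathtt{geo}_{\rho x,\rho'x}$.

Lemma 3.3 gives $[\![t]\!]\sigma=[\![t]\!]\rho$. For each ground variable we have $d(\sigma'x,\rho'x)\le\varepsilon$. So $\sigma'$ is within $|\Gamma|\varepsilon$ of a valuation that agrees with $\rho'$ on ground variables and with $\varphi'$ on $K'$. Lemma 3.3 and non-expansiveness of $t'$ give the required bound.

*Case 4: some $f:A\multimap B$ lies in both $K$ and $K'$.* The programs contain instructions

$$\mathtt{let}\ p=f\,u\qquad\text{and}\qquad\mathtt{let}\ p'=f\,u',$$

and by linearity $f$ occurs nowhere else. Let $\alpha$ be the value of $u$ in the run of $t$ under $\rho$. Let $\alpha'$ be the value of $u'$ in the run of $t'$ under $\rho'$. Put

$$\beta=(\rho f)(\alpha),\qquad\beta'=(\rho'f)(\alpha').$$

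By tameness $d(\beta,\beta')$ is finite. Moreover

$$d(\beta,\beta')\le d(\rho f,\rho'f)+d(\alpha,\alpha')\le b_f+\varepsilon+d(\alpha,\alpha').$$

Apply Lemma 3.2 with $q=d(\beta,\beta')-b_f-2\varepsilon$. We obtain an open test $\tau$, with queries $\Xi$, and a valuation $\xi$ of $\Xi$. Writing $m=\tau(\alpha';\xi)$, we have

$$\tau(\alpha;\xi)=0,\qquad d(\beta,\beta')\le b_f+m+2\varepsilon.\tag{3.1}$$

We now remove the call, turning its result into an input and the test of its argument into an output. Let $\hat\Gamma$ be $\Gamma$ with $f$ replaced by $\Xi$ and a fresh variable $y:B$. Its types are tame, and $|\hat\Gamma|<|\Gamma|$. Obtain $\hat t$ from $t$ by two changes:

- replace the instruction $\mathtt{let}\ p=f\,u$ by $\mathtt{let}\ p=y$;
- replace the final value $u_0$ by $\tau(u)\otimes u_0$.

Obtain $\hat t'$ from $t'$ in the same way. Both are linear terms of data type $\mathbb H\otimes D$ in context $\hat\Gamma$.

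Define $\hat\rho,\hat\rho'$ and the budgets by keeping the old data and adding

| variable | value under $\hat\rho$ | value under $\hat\rho'$ | budget |
|---|---|---|---|
| $y$ | $\beta$ | $\beta'$ | $b_f+m$ |
| $z\in\Xi$ | $\xi z$ | $\xi z$ | $0$ |

These valuations reproduce the original runs, so

$$[\![\hat t]\!]\hat\rho=(0,[\![t]\!]\rho),\qquad[\![\hat t']\!]\hat\rho'=(m,[\![t']\!]\rho').$$

By (3.1), the induction hypothesis applies with $2\varepsilon$ in place of $\varepsilon$. It gives paths for $\hat\Gamma$, and associated valuations $\hat\sigma,\hat\sigma'$, such that

$$[\![\hat t]\!]\hat\sigma=(0,[\![t]\!]\rho),\qquad[\![\hat t']\!]\hat\sigma'=(m^*,o^*),\qquad|m^*-m|+d(o^*,[\![t']\!]\rho')\le2^{|\Gamma|}\varepsilon.\tag{3.2}$$

Let $\theta$ be the test obtained from $\tau$ by replacing each query $z$ with $\gamma_z(0)$. Queries have budget $0$, so this is their value under both $\hat\sigma$ and $\hat\sigma'$. Keep the paths for the variables of $\Gamma$ other than $f$, and set

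$$\gamma_f(r)=\lambda a.\ \gamma_y(\mathtt{add}(r,\theta(a))).$$

This is a path of type $A\multimap B$. It remains to check the two runs.

Consider the run of $t$ under $\sigma$. Neither $u$ nor the preceding instructions mention $f$, $y$ or $\Xi$. Hence $u$ has the same value as in the run of $\hat t$ under $\hat\sigma$. By (3.2), $\theta$ sends this value to $0$. The call therefore returns $\gamma_y(0)=\hat\sigma(y)$, and the remaining instructions also run as in $\hat t$. Thus $[\![t]\!]\sigma=[\![t]\!]\rho$.

By the same reasoning, the call in the run of $t'$ under $\sigma'$ returns $\gamma_y(b_f+m^*)$. Since $\gamma_y$ is non-expansive, this is within $|m^*-m|$ of $\gamma_y(b_f+m)=\hat\sigma'(y)$. So $[\![t']\!]\sigma'$ is the second component of $\hat t'$ under a valuation that differs from $\hat\sigma'$ only at $y$, and by at most $|m^*-m|$. It follows that $d([\![t']\!]\sigma',o^*)\le|m^*-m|$. The last inequality of (3.2) completes the proof. ∎

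### 3.3. Full abstraction

**Theorem 3.5 (Full abstraction).** *For closed terms $v,w$ of a tame type $A$,*

$$d(v,w)=d_{\rm ctx}(v,w)=\sup_\theta|\theta(v)-\theta(w)|,$$

*where $\theta$ ranges over the tests for $A$. In particular, this holds at every type built from bounded ground types.*

*Proof.* Tests are contexts, so the supremum is at most $d_{\rm ctx}(v,w)$, which is at most $d(v,w)$.

Conversely, let $q<d(v,w)$. Lemma 3.2 gives an open test $\tau$ and a valuation $\xi$ with $\tau(v;\xi)=0$ and $\tau(w;\xi)>q$. Apply Lemma 3.4 to the terms $\tau(v)$ and $\tau(w)$, in the context of the queries, with $\rho=\rho'=\xi$ and all budgets $0$. Replacing each query $z$ by $\gamma_z(0)$ gives a test $\theta$ with

$$\theta(v)=0,\qquad\theta(w)\ge\tau(w;\xi)-2^{|A|}\varepsilon.$$

For small enough $\varepsilon$ the last quantity exceeds $q$. ∎

As a consequence, the contextual distance between such terms does not change if contexts may use further features that have a non-expansive interpretation in $\mathsf{Met}$. Additive connectives, graded types and higher-order constants such as $\sup$ are all of this kind.

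## 4. A complete deductive system

In this section the ground types are the non-empty closed intervals with rational or infinite endpoints. The operations are the non-expansive maps between data types whose components are built from rational affine maps, $\min$ and $\max$. Each operation is presented by such expressions.

### 4.1. The generic test

Over intervals, the parameters of a test can be made into inputs. Consider the operations

$$\begin{aligned}
\mathtt{dist}(p,x)&=|x-p|,\\
\mathtt{geo}(c,c',r)&=\max(c-r,\min(c',c+r)),\\
\mathtt{cut}(s,r)&=\bigl(\min(r,s/2),\ r-\min(r,s/2)\bigr).
\end{aligned}$$

Each is non-expansive in every argument separately, and hence for the sum metric. The factor $1/2$ is needed because $s$ affects both outputs of $\mathtt{cut}$.

Use these operations in Definition 3.1, with a fresh ground variable for every parameter. The result is a single linear term

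$$\Theta_A,\ a:A\ \rhd\ T_A(a):\mathbb H,$$

which we call the *generic test*. As the parameters $\Theta_A$ range over all real valuations, it ranges over the denotations of all tests for $A$.

Adding operations with real parameters does not change the denotational distance between given terms. Theorem 3.5 therefore gives, for closed terms of a tame type,

$$d(v,w)=\sup_{\pi\in[\![\Theta_A]\!]}\bigl|[\![T_A(v)]\!]\pi-[\![T_A(w)]\!]\pi\bigr|.\tag{4.1}$$

### 4.2. Soundness and completeness

We recall the symmetric metric system of [3, §3.2]. Its labels are non-negative rationals or $\infty$. It contains the equations of Section 2.1 with label $0$, and every equation with label $\infty$. Its rules include reflexivity, symmetry, the triangle inequality and weakening of labels. There is also a compatibility rule for each term former and for substitution, in which labels are added. Finally, the Archimedean rule infers $v=_qw$ from $v=_rw$ for all $r>q$. The system is sound in every $\mathsf{Met}$-enriched autonomous category that satisfies the chosen axioms [3, §3.3].

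A term is *first-order* if its context is ground and it contains no abstraction or application. Let $\mathrm{FO}$ be the set of metric equations between first-order terms that hold in $\mathsf{Met}$. Membership in $\mathrm{FO}$ is a statement of linear real arithmetic and is decidable.

Let $\mathscr E$ be the system above with axioms $\mathrm{FO}$, without the Archimedean rule, and with one new rule for closed terms of tame type:

$$\frac{\Theta_A\rhd T_A(v)=_qT_A(w):\mathbb H}{\rhd\ v=_qw:A}\ \ \textbf{(ext)}$$

**Theorem 4.1 (Soundness and completeness).** *For closed terms $v,w$ of a tame type, the following are equivalent:*

1. *$\mathscr E$ derives $v=_qw$;*
2. *$d(v,w)\le q$;*
3. *$d_{\rm ctx}(v,w)\le q$.*

*Proof.* The rule (ext) is sound in $\mathsf{Met}$ by (4.1). The other rules and the axioms are sound as well, so (1) implies (2).

Assume (2). By Lemma 2.2, $T_A(v)$ and $T_A(w)$ are provably equal to straight-line programs. Their context is ground and operations return data, so no function variable is ever introduced. Thus every head is an operation, and both programs are first-order terms. Their distance is at most $q$, so the equation between them with label $q$ belongs to $\mathrm{FO}$. The triangle inequality and (ext) give (1).

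Clearly (2) implies (3). For the converse, the expression in (4.1) is continuous in $\pi$, so rational parameters suffice. Substituting rational constants in $T_A$ gives a context of the present language. ∎

Open terms are covered by applying the theorem to their abstractions, and then using the compatibility rule for application and the β-laws.

### 4.3. Computing the distance

**Theorem 4.2.** *The distance between two closed terms of a tame type is rational or infinite, and can be computed exactly. When finite, it is attained by a test with rational parameters. Given the type, the well-formed terms and a rational $q$, deciding whether the distance exceeds $q$ is NP-complete.*

*Proof.* The terms $T_A(v)$ and $T_A(w)$ have polynomial size. Since nothing is duplicated, the procedure of Lemma 2.2 turns them into first-order programs in polynomial time.

Introduce a real variable for each parameter and for each subexpression of each operation occurrence in these programs. Choose which argument is selected by every $\min$ and $\max$, and choose the sign of $T_A(v)-T_A(w)$. The evaluations consistent with these choices are the solutions of a polynomial-size system of rational linear equations and weak inequalities. On this set, the expression in (4.1) is linear.

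Hence $d(v,w)$ is the largest of the optima of finitely many rational linear programs. Each feasible one is unbounded or attains its optimum at a rational point. This proves the first two sentences. For membership in NP, guess the choices and solve the resulting linear program.

For hardness, take a graph with $n$ vertices and $m\ge1$ edges. The map

$$x\longmapsto\frac1m\sum_{\{i,j\}\text{ an edge}}|x_i-x_j|$$

is a non-expansive operation $[0,1]^{\otimes n}\to[0,1]$. Being convex, it attains its maximum at a vertex of the cube. Its distance from the zero map is therefore the size of a maximum cut divided by $m$. The maximum cut problem is NP-complete [7]. ∎

The hard instances are first-order. In this sense higher types add nothing to the complexity of linear program distances.

### 4.4. An example

We return to the programs (1.1), with $\delta>0$ rational. Abstracting over the tensor of their context gives a tame type. The next result shows that no first-order axioms can take the place of (ext).

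**Proposition 4.3.** *We have $d(v_n,w_n)=2\delta(1-2^{-n})$. The system of [3], with axioms $\mathrm{FO}$ and the Archimedean rule, derives $v_n=_qw_n$ only if $q\ge n\delta$.*

*Proof.* The differences $e_i$ after $i$ stages satisfy $e_0=0$ and $e_i\le e_{i-1}/2+\delta$. Equality holds when every $k_i$ is the identity. This gives the distance.

For the second claim we use a model in which computations take time. Let $\mathsf C$ have the data types as objects. A morphism $D\to E$ is a non-expansive map $[\![D]\!]\to[\![E]\!]\otimes\mathbb H$, whose second component is its running time. Composition and tensor add running times. With the supremum metric on hom-sets, $\mathsf C$ is a small $\mathsf{Met}$-enriched symmetric monoidal category.

By Day's construction [6], used in the same way in [3, §4.3], the enriched presheaves on $\mathsf C$ form a $\mathsf{Met}$-enriched autonomous category. The Yoneda embedding is strong symmetric monoidal and isometric on hom-sets. Interpret ground types by representables, and give every operation running time $0$. All axioms in $\mathrm{FO}$ hold in this model.

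Now instantiate each $k_i$ with the morphism $x\mapsto(0,|x|)$. Then $v_n$ returns $0$ in time $0$, and $w_n$ returns $\delta$ in time $(n-1)\delta$. So their distance in this model is at least $n\delta$, and soundness gives the claim. ∎

## 5. From linear to graded

The proof of Lemma 3.4 depends on each program calling a function at most once. We now ask what happens when this restriction is lifted.

We use the functional core of Fuzz [15] over $U=[0,1]$. Its types are

$$A::=U\mid A\multimap_rA\qquad(r\in\mathbb Q_{>0}),$$

and $A\multimap_rB$ denotes the space of $r$-Lipschitz maps with the supremum metric. A context gives each variable a non-negative grade. The typing rules are

$$\frac{r\ge1}{\Gamma,x:_rA\rhd x:A}\qquad\frac{\Gamma,x:_rA\rhd t:B}{\Gamma\rhd\lambda x.t:A\multimap_rB}\qquad\frac{\Gamma\rhd t:A\multimap_rB\quad\Delta\rhd u:A}{\Gamma+r\Delta\rhd t\,u:B},$$

where sum and scaling act on grades. Constants denote elements of first-order types $U\multimap_{r_1}\cdots\multimap_{r_k}U$, and are typable in every context. A term is $r$-Lipschitz in each variable of grade $r$ [15, 1]. Contextual distance is defined using terms $x:_1A\rhd t:U$, so again $d_{\rm ctx}\le d$.

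### 5.1. Failure of full abstraction

**Proposition 5.1.** *Restrict function types to positive integer grades, and allow all first-order constants. There are closed terms $v,w$ with $d_{\rm ctx}(v,w)=0$ and $d(v,w)\ge1/2$.*

*Proof.* Take the following constants of type $U\multimap_1U$:

$$f_0(x)=0,\qquad f_1(x)=\max(0,\tfrac12-x),\qquad f_2(x)=\max(0,x-\tfrac12).$$

At type $((U\multimap_1U)\multimap_1U)\multimap_4U$ define

$$v=\lambda F.\ \min\bigl(|Ff_1-Ff_0|,\ |Ff_2-Ff_0|\bigr),\qquad w=\lambda F.\ 0.$$

The non-expansive functional $F=\sup$ gives $v(F)=1/2$.

Suppose instead that $F$ is a closed term, and let $f$ be a variable of grade $1$. The β-normal form of $F f$ is a first-order expression in which $f$ still has grade $1$. Every occurrence of $f$ contributes at least $1$ to its grade, so there is at most one occurrence. Thus $[\![F]\!](f)$ depends only on $f(x_0)$, for a fixed $x_0$. One of $f_1,f_2$ agrees with $f_0$ at $x_0$, and so $[\![vF]\!]=0$.

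Define a logical relation on closed terms. At type $U$, terms are related if they have the same denotation. Functions are related if they send related arguments to related results. By induction on terms, substituting related terms into any term gives related results. We have just shown that $v$ and $w$ are related, so no context distinguishes them. ∎

### 5.2. Parallel maximum and minimum

Return to rational grades. Take as constants the rationals in $U$, truncated addition, $|x-y|$, and the maps $x\mapsto\min(1,rx)$ of type $U\multimap_rU$. Add the rules

$$\frac{\Gamma\rhd t:U\quad\Gamma\rhd u:U}{\Gamma\rhd\max(t,u):U}\qquad\frac{\Gamma\rhd t:U\quad\Gamma\rhd u:U}{\Gamma\rhd\min(t,u):U}.$$

Both premisses use the same context, and grades are not added. In Fuzz this amounts to having $\max$ and $\min$ as primitives on the additive product. They play the part that parallel-or plays for PCF.

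**Theorem 5.2.** *In this calculus, at every type, the denotations of closed terms are dense, $d_{\rm ctx}=d$, and the distance between closed terms can be computed to any precision.*

*Proof.* We show by induction on $A$ that, for each rational $\varepsilon>0$, one can compute:

- **(a)** a finite set of closed terms that is $\varepsilon$-dense in $[\![A]\!]$;
- **(b)** for each closed $g:A$, a term $x:_1A\rhd\Delta_g(x):U$ with $d(x,g)-\varepsilon\le\Delta_g(x)\le d(x,g)$ for all $x\in[\![A]\!]$.

Write $A=A_1\multimap_{r_1}\cdots\multimap_{r_k}U$, with $k\ge0$, and put $S=\sum_ir_i$. Choose $\eta$, the inverse of an integer, with $(2S+1)\eta\le\varepsilon$. Apply the hypothesis to each $A_i$ with precision $\eta$, and let $N$ be the product of the resulting finite sets.

For each table $c:N\to\{0,\eta,2\eta,\dots,1\}$ define

$$g_c=\lambda x_1\dots x_k.\ \min_{\bar a\in N}\Bigl(c(\bar a)+\sum_ir_i\,\Delta_{a_i}(x_i)\Bigr),$$

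with arithmetic truncated at $1$. The rule for $\min$ gives this term type $A$.

Given $f\in[\![A]\!]$, choose $c$ with $f(\bar a)\le c(\bar a)\le f(\bar a)+\eta$, and fix $\bar x$. For every $\bar a\in N$,

$$c(\bar a)+\sum_ir_i\Delta_{a_i}(x_i)\ \ge\ f(\bar a)+\sum_ir_i\,d(x_i,a_i)-S\eta\ \ge\ f(\bar x)-S\eta.$$

If each $a_i$ is within $\eta$ of $x_i$, the left-hand side is at most $f(\bar x)+(2S+1)\eta$. Truncation preserves both bounds. Hence $d(f,g_c)\le\varepsilon$, which proves (a).

For (b), put

$$\Delta_g(x)=\max_{\bar a\in N}|x\,\bar a-g\,\bar a|.$$

The rule for $\max$ gives $x$ grade $1$. Both $x$ and $g$ are $r_i$-Lipschitz in their $i$-th argument, so $\Delta_g(x)\le d(x,g)\le\Delta_g(x)+2S\eta$.

Density follows from (a). By (b), the context $\Delta_v$ sends $v$ to $0$ and sends $w$ to a number within $\varepsilon$ of $d(v,w)$. This gives full abstraction. That number is the value of a closed ground term, and can be computed by normalisation. ∎

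## 6. Concluding notes

### 6.1. Affine programs

The affine calculus of [3, §5.1] adds terms $\mathtt{dis}(u):\mathbb I$, and identifies all terms of type $\mathbb I$ in a given context. In that theory $\mathtt{dis}(u)=\mathtt{del}(\theta(u))$ for any test $\theta$, so every affine term is provably equal to a linear one. Since $\mathsf{Met}$ is a model of the affine theory, Theorems 3.5, 4.1 and 4.2 hold for affine programs too.

### 6.2. The ultrametric quantale

The argument of Section 3 also applies when the tensor carries the maximum metric and the ground types are arbitrary non-empty ultrametric spaces with distances in $S=\{0\}\cup\{2^{-n}:n\ge0\}$. Replace $\mathbb H$ by $S$, with $d(r,r')=\max(r,r')$ for $r\ne r'$. Let $\mathtt{add}$ be $\max$, and let $\mathtt{cut}$ be the diagonal. Let $\mathtt{geo}_{c,c'}(r)$ be $c'$ if $r\ge d(c,c')$, and $c$ otherwise. These maps and $\mathtt{dist}_p$ are non-expansive.

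Every non-empty subset of $S$ has a maximum, so Lemma 3.2 holds with $\tau(\alpha';\xi)=d(\alpha,\alpha')$. Lemma 3.4 then holds with $\varepsilon=0$. In Case 2 both components receive the budget $b_z$, and in Case 4 the budget of $y$ is $\max(b_f,m)$. Thus full abstraction holds for linear terms of all types in this setting.

### 6.3. Future work

Three cases are not settled here. The first is that of non-tame types over unbounded spaces. There a function may return a pair of functions, and two such results may be at infinite distance, so that no finite budget connects them.

The second is the combination of duplication with tensor types. The proof of Theorem 5.2 extends Lipschitz maps from finite sets, and such extensions need not exist when the target carries a sum metric.

The third concerns the probabilistic and quantum models of [3]. Our argument uses the fact that an element of a tensor is a pair of elements, which fails for correlated or entangled states. It therefore makes no claim about those models.
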